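# An information criterion for the whole gradient tree boosting path

Claude

*Autonomous unpublished manuscript*

## Abstract

An exactly unbiased estimator of the optimism of a complete ensemble of boosted regression trees is derived. It holds for every signal, fixed design, tree depth and learning rate, provided that near-ties between splits are resolved by a softmax. The cost of the split search appears as one explicit term, computed in a backward pass over the fitted trees. The Fisher information spent on the entire search is shown to be bounded independently of the number and size of the trees. Under Gaussian noise with known covariance, the criterion therefore compares iterates almost as accurately as an independent test set. For a fixed learning rate and a slowly vanishing randomization, its minimizer matches the root mean squared error of the best iterate, with leading constant one, up to $n^{-1/2}$ times a power of $\log n$. A second version requires no knowledge of the noise distribution and covers bounded responses, including binary ones, under a leverage condition.

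## 1 Introduction

The subject of this article is the choice of the number and complexity of trees in gradient tree boosting (GTB; Friedman, 2001) from the training data alone. For smooth parametric models, the criteria of Akaike (1974) and Takeuchi (1976) make such choices by estimating the optimism, which is test loss minus training loss. A boosted ensemble is the outcome of thousands of dependent, discontinuous searches, and the classical formulas do not account for them.

Bühlmann and Hothorn (2007) measure the complexity of boosting by the trace of its hat matrix. Hastie (2007) showed that this can be far too small because it ignores selection, and raised the possibility of a correction. Lunde, Kleppe and Skaug (2020) express the asymptotic optimism of one greedy split through the maximum of a Cox–Ingersoll–Ross process, and build an automatic algorithm on it. Their derivation assumes that features and response are independent, and it does not give the optimism of the ensemble. Stein's (1981) risk estimate and its second-order theory (Bellec and Zhang, 2021) require a weakly differentiable fit. Discontinuous fits incur additional search degrees of freedom (Tibshirani, 2015). Residual-based stopping rules have been analysed for orthogonal matching pursuit (Stankewitz, 2022) and single trees (Miftachov and Reiß, 2025).

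The closest general method is that of Tian Harris (2016). She selects a model on a response with added Gaussian noise and evaluates it on a complementary, independent response. This amounts to a hold-out, and the noise distribution must be known when the model is selected.

Here the response is neither perturbed nor withheld. Instead, each split is drawn from a softmax at a low temperature. This is the exponential mechanism of McSherry and Talwar (2007). Softmax splitting has been used for boosting by Dombry and Duchamps (2021), and for inference in a single tree by Bakshi and Panigrahi (2025). Conditioning on a randomized selection, and studying the information that remains, comes from selective inference (Fithian, Sun and Taylor, 2014; Tian and Taylor, 2018).

One would expect the information spent on selection to grow with the number of splits, leaving nothing for evaluation. We show that in boosting it stays bounded in every direction. This yields a correction to the trace formula, together with finite-sample oracle inequalities for arbitrarily long runs under an arbitrary signal.

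Section 2 describes the algorithm. Section 3 develops the criterion, its guarantees and its implementation, and Section 4 discusses its scope. Proofs are collected in the Appendix.

## 2 Gradient tree boosting with randomized splits

Let the features $x_1,\dots,x_n\in\mathbb R^m$ be fixed, with $n\ge2$, and let $y\in\mathbb R^n$ be the response. The loss is squared error. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

A split of a node into instance sets $I_L,I_R$ of sizes $n_L,n_R$ has the unit *contrast*
$$u=\sqrt{\frac{n_Ln_R}{n_L+n_R}}\left(\frac{\mathbf 1_{I_L}}{n_L}-\frac{\mathbf 1_{I_R}}{n_R}\right).$$
It reduces the sum of squares of a residual vector $r$ by $\langle u,r\rangle^2$. Greedy splitting therefore maximizes $\langle\pm u,r\rangle$. For a leaf $t$ with instance set $I_t$, put $\Pi_t=\mathbf 1_{I_t}\mathbf 1_{I_t}^\top/|I_t|$.

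> **Algorithm 1.** Input: a number of rounds $K\ge1$, a learning rate $\delta\in(0,1]$ and a temperature $\tau>0$.
>
> 1. Set $M_0=\mathbf 1\mathbf 1^\top/n$ and $r_0=(I-M_0)y$.
> 2. For $k=1,\dots,K$:
>    - (i) Grow a tree breadth first. At each open leaf, every admissible split gives two options $\pm u$, with merits $\langle\pm u,r_{k-1}\rangle$. There may also be an option to close the leaf, with merit $\gamma$. Draw an option with probability proportional to $\exp(\text{merit}/\tau)$. A leaf without admissible splits is closed.
>    - (ii) Set $M_k=\sum_t\delta_t\Pi_t$, summing over the leaves, where $\delta_t\in[\delta,1]$.
>    - (iii) Set $r_k=(I-M_k)r_{k-1}$.
> 3. Return the fits $\hat\mu_k=y-r_k$ for $0\le k\le K$.

The admissible splits, $\gamma$ and $\delta_t$ may depend on the features and on earlier decisions, but not otherwise on $y$. They may also depend on random numbers independent of $y$, on which we condition. This covers depth limits, minimum leaf sizes, split thresholds, column subsampling and ridge shrinkage of leaf values.

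The algorithm is nearly greedy. An option whose merit trails the best by $\eta$ has probability at most $e^{-\eta/\tau}$. Hence, with probability $1-\alpha$, every decision is within $\tau\log(4n^2mK/\alpha)$ of the best. Suppose that the noise level is $\sigma$, that $\tau=\sigma/\log^2n$, and that $m$, $K$ and $1/\alpha$ are polynomial in $n$. Then the randomization only reorders splits whose merits differ by $o(\sigma)$.

Let $S$ be the sequence of all decisions, called the *structure*. Given $S$, the fits are linear:
$$r_k=B_ky,\qquad \hat\mu_k=H_ky,\qquad B_k=(I-M_k)\cdots(I-M_0),\qquad H_k=I-B_k.$$
Note that $\|B_k\|\le1$. At a decision $\nu$ in round $k$, option $s$ has merit $\langle a_{\nu s},y\rangle+\gamma_{\nu s}$. Here $a_{\nu s}=B_{k-1}^\top u_{\nu s}$, with $u_{\nu s}=0$ for the closing option, so that $|a_{\nu s}|\le1$. If $a_\nu,\gamma_\nu$ belong to the chosen option, the probability of the structure is
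$$q(S\mid y)=\prod_\nu\frac{\exp\{(\langle a_\nu,y\rangle+\gamma_\nu)/\tau\}}{\sum_s\exp\{(\langle a_{\nu s},y\rangle+\gamma_{\nu s})/\tau\}}.\tag{1}$$
We write $E_\nu$ for the softmax average over the options at decision $\nu$.

## 3 An information criterion for boosted trees

### 3.1 The selection problem

Let $y=\mu+\varepsilon$ with $E\varepsilon=0$. No assumption is made on $\mu\in\mathbb R^n$. If $y^0$ is an independent copy of $y$, the test loss $E_{y^0}|y^0-\hat\mu_k|^2$ differs by a constant from
$$L_k=|\hat\mu_k-\mu|^2.$$
The aim is to do as well as an oracle that sees $L_0,\dots,L_K$ for the run at hand.

### 3.2 The optimism of the ensemble

Define the *score of the structure*,
$$\psi=\nabla_y\log q(S\mid y)=\frac1\tau\sum_\nu(a_\nu-E_\nu a).\tag{2}$$
The sum covers all $K$ rounds, and the same $\psi$ is used for every iterate. For noise with covariance $\Sigma$, the proposed criterion is
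$$\mathrm{IC}_k=|y-\hat\mu_k|^2+2\operatorname{tr}(H_k\Sigma)+2\psi^\top\Sigma\hat\mu_k.\tag{3}$$
The second term is the usual trace penalty. The third is the price of the search.

**Proposition 1.** *If $y\sim N(\mu,\Sigma)$, then $E\,\mathrm{IC}_k=E|y^0-\hat\mu_k|^2$ for every $k$.*

As $\tau\to0$, (1) tends to the greedy algorithm with uniform tie-breaking. Since $|\hat\mu_k|\le2|y|$, dominated convergence shows that the expected penalty in (3) tends to the exact optimism of greedy GTB.

### 3.3 Information spent on the search

Unbiasedness alone is of little use, because (2) is a very long sum. Its size is governed by
$$F=-\nabla_y^2\log q(S\mid y)=\tau^{-2}\sum_\nu\operatorname{Cov}_\nu(a),\qquad A=\sum_\nu E_\nu[aa^\top].$$
These matrices satisfy $0\preceq F\preceq A/\tau^2$.

**Proposition 2.** *Every structure satisfies*
$$\sum_\nu a_\nu a_\nu^\top\preceq\delta^{-1}(I-B_K^\top B_K)\preceq\delta^{-1}I.\tag{4}$$
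*For every fixed $y$, with expectations over $S$,*
$$EF\preceq\frac{I}{\delta\tau^2},\qquad E\exp(\|A\|/2)\le ne^{1/\delta}.\tag{5}$$

Thus the Fisher information that $S$ carries about $y$ is bounded regardless of the number of trees, their depth and the number of features. The reason is that a split which measures a direction of the residual also removes a fraction of that direction.

### 3.4 Accuracy under Gaussian noise

For a noise level $\sigma>0$ and a confidence parameter $\lambda$, put
$$\Lambda=\frac2\delta+2\lambda,\qquad\kappa=1+\frac{\sigma^2\Lambda}{\tau^2}.\tag{6}$$

**Theorem 3.** *Let $y\sim N(\mu,\Sigma)$ with $\|\Sigma\|\le\sigma^2$. Let $0<\alpha<1$ and $\lambda=\log\{2(n+K^2+K)/\alpha\}$. With probability at least $1-\alpha$, for all $0\le j,k\le K$,*
$$\bigl|(\mathrm{IC}_k-\mathrm{IC}_j)-(L_k-L_j)\bigr|\le6\sigma\sqrt{\kappa\lambda}\,\bigl(|\hat\mu_k-\hat\mu_j|+10\sigma\sqrt\lambda\bigr).\tag{7}$$
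*On the same event, every minimizer $\hat k$ of $\mathrm{IC}_k$ satisfies*
$$\sqrt{L_{\hat k}/n}\le\min_{0\le k\le K}\sqrt{L_k/n}+16\sigma\sqrt{\kappa\lambda/n}.\tag{8}$$

An independent test response would estimate $L_k-L_j$ with an error of order $\sigma|\hat\mu_k-\hat\mu_j|$. The criterion thus behaves like a test set of size $n$ whose noise variance is inflated by a factor of order $\kappa$. The right side of (7) is observable, so it also gives simultaneous confidence intervals for differences in loss.

For example, fix $\delta$, take $\tau=\sigma/\log^2n$ and $\alpha=1/n$, and let $K$ be polynomial in $n$. The remainder in (8) is then $O(\sigma n^{-1/2}\log^3n)$. Hence $L_{\hat k}/\min_kL_k\to1$ whenever $\min_kL_k\gg\sigma^2\log^6n$. No stability, smoothness or design condition is needed, and the noise may be correlated.

### 3.5 Optimism under an unknown noise distribution

Takeuchi's criterion replaces assumed variances by observed quantities. The corresponding version of (3) is
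$$\mathrm{TIC}_k=\sum_{i=1}^n(1-y_i\psi_i)\,r_{k,i}^2+2\sum_{i=1}^n(H_k)_{ii}\,y_i\,r_{k,i}.\tag{9}$$
The weight $1-y_i\psi_i$ approximates the likelihood ratio of the structure when $y_i$ is replaced by zero. In this respect (9) resembles importance-weighted leave-one-out validation (Gelfand, Dey and Chang, 1992).

Since the variances are now unknown, we limit the influence of single observations. Call $S$ *$\ell$-regular* if every split offered leaves at least $1/\ell$ observations on each side, and $(H_k)_{ii}\le\ell$ for all $i$ and $k\le K$. This can be checked from the run. A convenient upper bound is $(H_k)_{ii}\le2\sum_{j\le k}(M_j)_{ii}$. The number $d=n\ell$ bounds the traces of the hat matrices.

**Theorem 4.** *There is an absolute constant $C$ with the following property. Let $y_1,\dots,y_n\in[-1,1]$ be independent with arbitrary distributions, and let $\tau\le1$ and $0<\alpha<1$. Define $\kappa$ by (6) with $\sigma=1$ and $\lambda=C\log(nK/\alpha)$, and suppose that*
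$$\theta:=C\kappa^4\bigl(d^{-1/2}+\ell^{1/2}\bigr)\le\tfrac12.$$
*With probability at least $1-\alpha$, either $S$ is not $\ell$-regular, or*
$$|\mathrm{TIC}_k-L_k-\Omega|\le\theta(L_k+d)\quad\text{for all }k\le K,\tag{10}$$
*where $\Omega=\sum_i(1-y_i\psi_i)\varepsilon_i^2$ does not depend on $k$. In the latter case every minimizer $\hat k$ of $\mathrm{TIC}_k$ satisfies*
$$L_{\hat k}\le\min_kL_k+4\theta\bigl(\min_kL_k+d\bigr).\tag{11}$$

If $\kappa$ is polylogarithmic and $n^c\le d\le n^{1-c}$ for some $c>0$, then $\theta\le n^{-c/2+o(1)}$. On regular runs, the selected iterate is then asymptotically as good as the best whenever $\min_kL_k\ge dn^{-c/3}$. This includes heteroscedastic regression and probability estimation under the Brier score.

### 3.6 Applications to tuning

The horizon need not be fixed in advance. Applying Theorem 3 with $\alpha/\{K(K+1)\}$ for each $K$ makes it hold for all horizons simultaneously. The run may then be ended at any data-dependent time, and (8) compares the selected iterate with the best one so far.

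Depths, learning rates and penalties can be tuned as well. Make $Q$ runs of $K$ rounds on the same data, with independent randomization, a common $\tau$, and all $\delta_t\ge\delta$. For two iterates $a,b$ from these runs, let $T_{ab}$ be the difference of their criteria (3), with $\psi$ summed over the one or two runs involved. Define $\lambda,\kappa$ as in Theorem 3, with $(K,\delta,\alpha)$ replaced by $(2K+1,\delta/2,\alpha/Q^2)$. Put $\Gamma_{ab}=|\hat\mu_a-\hat\mu_b|+10\sigma\sqrt\lambda$.

**Corollary 5.** *Under the noise model of Theorem 3, let $\hat a$ minimize $\max_bT_{ab}/\Gamma_{ab}$. With probability at least $1-\alpha$,*
$$\sqrt{L_{\hat a}/n}\le\min_a\sqrt{L_a/n}+22\sigma\sqrt{\kappa\lambda/n}.$$

The proof of Theorem 3 uses only (1) with $|a_{\nu s}|\le1$, the bound $\sum a_\nu a_\nu^\top\preceq I/\delta$, and $\|I-H_k\|\le1$. It therefore also applies to softmax versions of componentwise $L_2$ boosting, forward stepwise regression, and a single tree grown split by split. In the last two cases the chosen vectors are orthonormal, so $\delta=1$.

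### 3.7 Implementation

While growing tree $k$, accumulate $v_k=\sum_\nu(u_\nu-E_\nu u)$ over its decisions. Cumulative sums along the sorted features give $E_\nu u$ at the same order of cost as the split search. The score then follows from one backward pass:
$$b_K=0,\qquad b_{k-1}=v_k+(I-M_k)b_k,\qquad\psi=(I-M_0)b_0/\tau.$$

The hat matrices need not be formed. Pass one independent probe $\zeta$ through the fitted trees to obtain all $H_k\zeta$. In (3), take $\zeta\sim N(0,\Sigma)$ and replace the trace by $\zeta^\top H_k\zeta$. In (9), take independent random signs and replace $(H_k)_{ii}$ by $\zeta_i(H_k\zeta)_i$. This changes only the constants in the theorems (Appendix D). The two passes cost $O(nK)$ operations.

## 4 Discussion

For softmax splits, the optimism of a boosted ensemble is the trace penalty plus an inner product between the fit and the score of its structure. Since the information in the structure is bounded, the resulting criterion is accurate enough to select the ensemble size from a single run, under any signal.

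The guarantees have limits. They compare iterates of the randomized algorithm. Its decisions are nearly greedy, but we do not prove that its loss is close to that of the exactly greedy path, and the bounds deteriorate as $\tau\to0$. The randomization matters most late in a run, once all merits have fallen to the order of $\tau$. The target is squared loss at the observed features. Logistic loss, row subsampling and loss at new feature values are not covered. Finally, the constants have not been optimized, and no numerical comparison with cross-validation is made here.

# Appendix

## A Derivation of Propositions 1 and 2

### A.1 Unbiasedness

We have $E|y^0-\hat\mu_k|^2-E|y-\hat\mu_k|^2=2E\langle\varepsilon,\hat\mu_k\rangle$. There are finitely many structures, so $y\mapsto\sum_Sq(S\mid y)H_ky$ is smooth, and it and its derivative grow at most linearly. Gaussian integration by parts, with $\nabla q=q\psi$, gives
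$$E\langle\varepsilon,\hat\mu_k\rangle=E\{\operatorname{tr}(H_k\Sigma)+\psi^\top\Sigma H_ky\}.$$
This proves Proposition 1. ∎

### A.2 The information bound

The contrasts chosen in tree $k$ are orthonormal. Indeed, each sums to zero on its node, where the contrasts of its ancestors are constant, and unrelated nodes are disjoint. They lie in the range of the projection $P_k=\sum_t\Pi_t$. Since $2M_k-M_k^2\succeq M_k\succeq\delta P_k$,
$$\delta\sum_{\nu\text{ in tree }k}a_\nu a_\nu^\top\preceq B_{k-1}^\top M_kB_{k-1}\preceq B_{k-1}^\top B_{k-1}-B_k^\top B_k.\tag{12}$$
Summing over $k$ proves (4). This is a matrix form of the energy identity for matching pursuit (Mallat and Zhang, 1993). The first part of (5) follows because $EA=E\sum_\nu a_\nu a_\nu^\top$.

For the second part we use the supermartingale method of Tropp (2011).

**Lemma A.1.** *Fix $y$. Attach to the options at each decision vectors $b\in\mathbb R^p$ with $|b|\le1$, determined by earlier decisions. Then*
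$$E\operatorname{tr}\exp\Bigl(\tfrac12\sum_\nu E_\nu[bb^\top]-\sum_\nu b_\nu b_\nu^\top\Bigr)\le p.$$

*Proof.* Lieb's (1973) theorem states that, for symmetric $W$, the map $X\mapsto\operatorname{tr}\exp(W+\log X)$ is concave on positive definite matrices. The inequalities $e^{-s}\le1-s/2$ on $[0,1]$ and $\log X\preceq X-I$ give $\log E_\nu e^{-bb^\top}\preceq-\frac12E_\nu[bb^\top]$. By Jensen's inequality and monotonicity of the trace exponential,
$$E_\nu\operatorname{tr}\exp\bigl(W+\tfrac12E_\nu[bb^\top]-bb^\top\bigr)\le\operatorname{tr}\exp W.$$
Iterate over the decisions, of which there are at most $2nK$. ∎

Taking $b=a$ and using (4) gives $E\exp(\|A\|/2-1/\delta)\le n$. This proves Proposition 2. ∎

### A.3 A local expansion

**Lemma A.2.** *If $|\langle a_{\nu s},w\rangle|\le\tau$ for all options along $S$, then, with $\psi$ and $A$ evaluated at $y$,*
$$-\frac{w^\top Aw}{\tau^2}\le\log\frac{q(S\mid y+w)}{q(S\mid y)}-\langle\psi,w\rangle\le0.$$

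*Proof.* With $X=\langle a,w\rangle/\tau$, the middle expression equals $\sum_\nu(E_\nu X-\log E_\nu e^X)$. Apply Jensen's inequality and $e^X\le1+X+X^2$ for $|X|\le1$. ∎

## B Proof of Theorem 3 and Corollary 5

Rescale so that $\sigma=1$. Write $y=\mu+Rz$, with $R=\Sigma^{1/2}$ and $z$ standard Gaussian. The joint density of $(S,z)$ is $(2\pi)^{-n/2}e^{-U}$, where
$$U(z)=\tfrac12|z|^2-\log q(S\mid\mu+Rz),\qquad\nabla U=z-R\psi,\qquad\nabla^2U=I+RFR\succeq I.$$
By (5), Jensen's inequality and Markov's inequality,
$$\|A\|\le\Lambda\quad\text{and}\quad E[\|A\|\mid S]\le\Lambda\tag{13}$$
outside an event of probability at most $2ne^{-\lambda}$.

Fix $j<k$, and put
$$G=H_k-H_j,\qquad g=Gy,\qquad v(z)=Rg,\qquad J=RGR,\qquad\rho^2=E[|g|^2\mid S].$$
Then $\|G\|\le2$, and $J$ is the Jacobian matrix of $v$ for fixed $S$. Expanding the squares gives
$$(\mathrm{IC}_k-\mathrm{IC}_j)-(L_k-L_j)=-2D,\qquad D=\langle\nabla U,v\rangle-\operatorname{tr}J.$$

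### B.1 Concentration given the structure

Under a density proportional to $e^{-U}$ with $\nabla^2U\succeq I$, every 1-Lipschitz $f$ has variance at most one and satisfies $P(|f-Ef|>t)\le2e^{-t^2/2}$ (Brascamp and Lieb, 1976; Ledoux, 2001). Given $S$, the function $|g|$ is 2-Lipschitz in $z$. Hence, outside probability $2e^{-\lambda}$,
$$\bigl||g|-\rho\bigr|\le2\sqrt{2\lambda}+2\le5\sqrt\lambda.\tag{14}$$

### B.2 The size of the Jacobian

Suppose that $S$ satisfies the second part of (13). Integration by parts gives
$$E[\nabla U\nabla U^\top\mid S]=E[\nabla^2U\mid S]\preceq\kappa I.$$
A second integration by parts and the Cauchy–Schwarz inequality give
$$\|GR\|_F^2=E[\langle GR\nabla U,g\rangle\mid S]\le\sqrt\kappa\,\|GR\|_F\,\rho.$$
Therefore
$$\|J\|_F\le\|GR\|_F\le\sqrt\kappa\,\rho.\tag{15}$$

### B.3 A change of variables

The following device is familiar from random matrix theory (Johansson, 1998). Put $N=\rho+5\sqrt\lambda$ and $t=\pm\sqrt{\lambda/\kappa}/N$. For either sign, $t$ depends only on $S$, and $\|tJ\|\le2/5$. For each $S$, the map $z\mapsto z-tv(z)$ is thus an affine bijection with positive determinant. Changing variables and summing over $S$ gives
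$$E\exp\{U(z)-U(z-tv)+\log\det(I-tJ)\}=1.$$
Outside probability $2e^{-\lambda}$, the exponent is at most $\lambda$ for both signs.

Assume this, together with (13) and (14). Then $|v|\le N$ and $|tRv|\le\sqrt{\lambda/\kappa}\le\tau$. Lemma A.2 with $w=-tRv$ yields
$$U(z)-U(z-tv)\ge t\langle\nabla U,v\rangle-t^2\kappa|v|^2.$$
The power series of the logarithm, with $|\operatorname{tr}J^s|\le\|J\|^{s-2}\|J\|_F^2$ for $s\ge2$, yields
$$\log\det(I-tJ)\ge-t\operatorname{tr}J-t^2\|J\|_F^2.$$
By (15), $tD\le\lambda+2t^2\kappa N^2=3\lambda$ for both signs. Thus
$$|D|\le3\sqrt{\kappa\lambda}\,N\le3\sqrt{\kappa\lambda}\,(|g|+10\sqrt\lambda).$$
There are $K(K+1)/2$ pairs $j<k$, so the total failure probability is at most $2(n+K^2+K)e^{-\lambda}=\alpha$. This proves (7).

### B.4 Selection

For nonnegative numbers,
$$s^2-t^2\le\eta(s+t+c)\quad\Longrightarrow\quad s\le t+\eta+c.\tag{16}$$
Indeed, if $s>t+\eta$, then $(s-t-\eta)(s+t)\le\eta c$ and $s+t>\eta$.

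Take $s^2=L_{\hat k}$, $t^2=\min_kL_k$, $\eta=6\sqrt{\kappa\lambda}$ and $c=10\sqrt\lambda$. The hypothesis of (16) follows from (7) and the triangle inequality. This proves (8). ∎

For Corollary 5, concatenate the decisions of two runs. The result has the form (1), has $2K+2$ fits, and satisfies $\sum a_\nu a_\nu^\top\preceq2I/\delta$. The proof above and a union bound give $|T_{ab}-(L_a-L_b)|\le\eta\Gamma_{ab}$ for all $a,b$.

The best iterate $a^*$ therefore has $\max_bT_{a^*b}/\Gamma_{a^*b}\le\eta$, and so does $\hat a$. Hence $L_{\hat a}-L_{a^*}\le2\eta\Gamma_{\hat aa^*}$. Apply (16) with $2\eta$ in place of $\eta$. ∎

## C Proof of Theorem 4

In this section $\lesssim$ and $O(\cdot)$ hide absolute constants that do not depend on $C$. We have $\kappa\ge2\lambda$ and $\kappa\ge\tau^{-2}$. For large $C$, the condition $\theta\le1/2$ makes $\kappa^2\ell$ as small as needed and ensures $\sqrt d\ge\max(\kappa^2,12)$.

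Put $p=e^{-\lambda}$. Let $y^{(i)}$ be $y$ with coordinate $i$ set to zero. For a function $f(S,y)$, write
$$f^{(i)}=f(S,y^{(i)}),\qquad\Delta_if=f-f^{(i)}.$$
For scalar $f$, let $\Delta f=(\Delta_if)_{i\le n}$. Throughout, $\varepsilon=y-\mu$ is treated as a function of $y$.

### C.1 The influence of one observation

Let $e_i$ be the $i$th coordinate vector. From $|B_ke_i|\le1$ we get $|H_ke_i|^2\le2(H_k)_{ii}$, and the same holds for $H_k^\top$. Also $1-|B_ke_i|^2\le2(H_k)_{ii}$.

With $B_{-1}=I$, we have $H_k=\sum_{j\le k}M_jB_{j-1}$. The Cauchy–Schwarz inequality and the second inequality of (12) give
$$(H_k)_{ii}^2\le2(H_k)_{ii}\sum_{j\le k}(M_j)_{ii},$$
which is the bound quoted in Section 3.5.

For regular $S$, every contrast offered has entries bounded by $\sqrt\ell$. Together with (4), this gives
$$|\langle a_{\nu s},e_i\rangle|\le\sqrt\ell+\sqrt{2\ell}\le\sqrt{6\ell},\qquad\sum_\nu\langle a_\nu,e_i\rangle^2\le2\ell/\delta.\tag{17}$$

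Let $\mathcal G$ be the set of pairs $(S,y)$ for which $S$ is regular and, for all $i$,
$$\|A\|\le\Lambda,\qquad A_{ii}\le6\ell\Lambda,\qquad|\psi_i|\le4\kappa\sqrt\ell.$$
We claim that for every fixed $y$,
$$P\{S\text{ regular},\ (S,y)\notin\mathcal G\}\le4np.\tag{18}$$

The first condition fails with probability at most $np$, by (5).

For the second, apply Lemma A.1 to the scalars $\langle a,e_i\rangle/\sqrt{6\ell}$, replaced by zero at any decision where one of them exceeds one in absolute value. On regular structures, (17) then gives $A_{ii}\le12\ell\{\lambda+1/(3\delta)\}\le6\ell\Lambda$ outside probability $p$.

For the third, take $t=\pm\sqrt{\lambda/(6\ell\kappa)}$. The ratio $q(S\mid y+te_i)/q(S\mid y)$ has mean one, so it exceeds $e^\lambda$ with probability at most $p$. Otherwise Lemma A.2 and the second condition give $t\psi_i\le2\lambda$. Using both signs gives $|\psi_i|\le2\sqrt{6\ell\kappa\lambda}\le4\kappa\sqrt\ell$. A union bound proves (18).

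On $\mathcal G$, Lemma A.2 gives, for $|t|\le1$,
$$\frac{q(S\mid y+te_i)}{q(S\mid y)}=1+t\psi_i+O(\kappa^2\ell)\in[\tfrac12,2].\tag{19}$$
The second derivative of $t\mapsto\psi(y+te_i)$ is
$$-\tau^{-3}\sum_\nu E_\nu\bigl[\langle a-E_\nu a,e_i\rangle^2(a-E_\nu a)\bigr],$$
with the averages taken at $y+te_i$. For $|t|\le1$, the option probabilities there are at most $e^2$ times those at $y$. The norm of this derivative is therefore $\lesssim A_{ii}/\tau^3\lesssim\kappa^2\ell$. Moreover $|Fe_i|^2\le\|F\|F_{ii}\le6\kappa^2\ell$. Thus, on $\mathcal G$,
$$|\Delta_i\psi+y_iFe_i|\lesssim\kappa^2\ell,\qquad|\Delta_i\psi|\lesssim1.\tag{20}$$

### C.2 A concentration lemma

Let $h=Gy+h_0$, where $G$ and $h_0$ depend only on $S$. Assume that $\|G\|\le2$, $|G_{ii}|\le\ell$ and $|Ge_i|^2\le2\ell$ for regular $S$. Define
$$\xi_i=\varepsilon_i(1-y_i\psi_i),\qquad D=\langle\xi,h\rangle-\sum_i\varepsilon_iy_iG_{ii},\qquad N=\sqrt{|h|^2+d}.$$
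Let $V_0=C_0\kappa^2(1+\sqrt n\,\ell)$, where $C_0\ge1$ is a sufficiently large absolute constant.

**Lemma C.1.** *Let $V\ge V_0$ be deterministic, and let $\mathcal E\subset\mathcal G$ be an event on which $|G^\top\xi|\le VN$. Then*
$$P(\mathcal E,\ |D|>\lambda VN)\lesssim n^2p+nP(\mathcal G\setminus\mathcal E).$$

*Proof.* The argument is in the spirit of Chatterjee (2007).

*Step 1: increments.* We have
$$\Delta_iD=y_i(G^\top\xi)_i+\langle\Delta_i\xi,h^{(i)}\rangle-\varepsilon_iy_iG_{ii}.$$
For $j\ne i$, $\Delta_i\xi_j=-\varepsilon_jy_j\Delta_i\psi_j$. On $\mathcal G$, the same formula holds for $j=i$ up to $O(1)$. Thus $|\Delta_i\xi|\lesssim1$, and replacing $h^{(i)}$ by $h$ costs $O(\sqrt\ell)$. With $v_j=\varepsilon_jy_jh_j$, (20) gives
$$|\Delta_iD|\lesssim|(G^\top\xi)_i|+|(Fv)_i|+|h_i|+\kappa^2\ell|h|+\sqrt\ell.$$
Since $|Fv|\le2\kappa|h|$, we obtain $|\Delta D|\lesssim VN$ on $\mathcal E$, with a constant independent of $C_0$.

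Next, $\Delta_i(N^2)=2y_i(G^\top h)_i-y_i^2|Ge_i|^2$. Hence $|\Delta N|\le6$, and $N^{(i)}/N\in[\frac12,2]$.

Let $\chi$ denote truncation to $[0,\lambda]$, and put
$$\phi=\exp\bigl\{\chi\bigl(D/(VN)\bigr)-\lambda\bigr\}\in(0,1].$$
Then
$$|\Delta_i\log\phi|\lesssim\frac{|\Delta_iD|}{VN}+\frac{\lambda|\Delta_iN|}{N}.$$
Since $N\ge\lambda$, we have $|\Delta\log\phi|\lesssim1$ on $\mathcal E$, and therefore $|\Delta\phi|\lesssim\phi$.

*Step 2: an exact identity.* Set
$$w_i=\frac{q(S\mid y^{(i)})}{q(S\mid y)},\qquad c_i=\frac{\varepsilon_iw_ih_i^{(i)}}{N^{(i)}}.$$
Because $\varepsilon_i$ has mean zero and is independent of $y^{(i)}$,
$$E\bigl[1_{\{S\text{ regular}\}}c_i\phi^{(i)}\bigr]=E\Bigl[\varepsilon_i\sum_{S\text{ regular}}q(S\mid y^{(i)})\frac{h_i^{(i)}\phi^{(i)}}{N^{(i)}}\Bigr]=0.\tag{21}$$

*Step 3: the contribution of $\mathcal E$.* On $\mathcal E$ we have $h_i^{(i)}=h_i-G_{ii}y_i$ and, by (19), $w_i=1-y_i\psi_i+O(\kappa^2\ell)$. In particular $|c|\lesssim1$. Replacing $N^{(i)}$ by $N$ changes $\sum_ic_i$ by at most $|c||\Delta N|/N\lesssim1$. Also
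$$\Bigl|\sum_i\varepsilon_iw_ih_i^{(i)}-D\Bigr|\lesssim\kappa^2\ell\sqrt n\,|h|+n\kappa\ell^{3/2}\lesssim\kappa^2\ell\sqrt n\,N.$$
Combining these bounds with Step 1 and choosing $C_0$ large, we get on $\mathcal E$
$$\sum_ic_i\phi^{(i)}\ge\phi\sum_ic_i-|c||\Delta\phi|\ge\phi\,(D/N-V_0).$$

*Step 4: the complement of $\mathcal E$.* The bound $|c_i\phi^{(i)}|\le2w_i$ always holds. If $(S,y^{(i)})\in\mathcal G$, then (19) at $y^{(i)}$ gives $w_i\le2$. The regular structures with $(S,y^{(i)})\notin\mathcal G$ contribute at most $4np$ to $Ew_i$, by (18) at $y^{(i)}$. Hence
$$E\bigl[w_i1_{\{S\text{ regular}\}\setminus\mathcal E}\bigr]\le12np+2P(\mathcal G\setminus\mathcal E).$$
Summing (21) over $i$ now gives
$$E\bigl[1_{\mathcal E}\,\phi\,(D/N-V_0)\bigr]\lesssim n^2p+nP(\mathcal G\setminus\mathcal E).$$

Where the integrand is negative, $\phi\le ep$, $|D|/N\lesssim\sqrt n$ and $V_0\lesssim n$. Its negative part is thus $O(np)$. On $\mathcal E\cap\{D>\lambda VN\}$, the integrand is at least one. This proves the upper tail bound. Replacing $h$ by $-h$ gives the lower tail bound. ∎

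### C.3 Conclusion

Fix $k$. For each $i$ with $H_ke_i\ne0$, apply Lemma C.1 with
$$G=0,\qquad h_0=\sqrt d\,H_ke_i/|H_ke_i|,\qquad\mathcal E=\mathcal G,\qquad V=V_0.$$
Outside a subset of $\mathcal G$ of probability $O(n^3p)$, this gives $|(H_k^\top\xi)_i|\le2\lambda V_0\sqrt\ell$ for all $i$. Hence $|H_k^\top\xi|\le2\lambda V_0\sqrt d$.

Let $\mathcal E$ be the part of $\mathcal G$ where this last bound holds. Apply the lemma again, now with $h=H_ky-\mu$ and $V=2\lambda V_0$. Here $N^2=L_k+d$, and $1+\sqrt n\,\ell=\sqrt d\,(d^{-1/2}+\ell^{1/2})$. Outside a subset of $\mathcal G$ of probability $O(n^4p)$,
$$|D|\le2\lambda^2V_0N\lesssim\kappa^4(d^{-1/2}+\ell^{1/2})(L_k+d).$$

Substituting $r_k=\varepsilon-h$ in (9) gives
$$\mathrm{TIC}_k-L_k-\Omega=-2D-\sum_iy_i\psi_ih_i^2-2\sum_i(H_k)_{ii}y_ih_i.$$
On $\mathcal G$, the last two terms are at most $4\kappa\sqrt\ell\,L_k$ and $\sqrt\ell\,(L_k+d)$ in absolute value.

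By (18) and a union bound over $k$, the total failure probability is $O(Kn^4p)$. This is at most $\alpha$ for large $C$, which proves (10). Finally, (10) implies
$$(1-\theta)(L_{\hat k}+d)\le(1+\theta)\bigl(\min_kL_k+d\bigr),$$
and (11) follows because $\theta\le1/2$. ∎

## D Random probes

Let $\zeta$ have independent standard Gaussian entries or independent random signs. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) states that, for a fixed matrix $J$,
$$|\zeta^\top J\zeta-\operatorname{tr}J|\lesssim\sqrt\lambda\,\|J\|_F+\lambda\|J\|$$
outside probability $2e^{-\lambda}$. Apply it conditionally on $(S,y)$.

For differences of (3), take $J$ as in Appendix B. By (14) and (15), the probe error has the same order as the right side of (7).

For (9), take $J=\operatorname{diag}(y_ir_{k,i})H_k$. On regular structures, $\|J\|_F^2\le2\ell|r_k|^2\le2d$. The probe error is therefore $O(\lambda\sqrt d)$, which is absorbed in $\theta d$. Union bounds over the iterates change only the constants. ∎
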